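\documentclass[twoside,12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\K}{{\mathbb K}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\mat}[1]{{\bf #1}}
\newcommand{\kqx}{\K_q[\mat{X}]}
\newcommand{\rtx}{R_t(\mat{X})}
\newcommand{\itx}{{\cal I}_t(\mat{X})}
\newcommand{\rgx}{R_\gamma(\mat{X})}

\newcommand{\proof}{\noindent{\it Proof:$\;$}}
\newcommand{\qed}{\hfill\rule{1.5mm}{1.5mm}\par\bigskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{formula}[theorem]{Formula}

\begin{document}

\title{{\vspace{-1.5cm} A short proof that quantum determinantal rings
are maximal orders}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We embed a quantum determinantal ring in a tensor product of two algebras
of quantum matrices, and show that the leading exponents of its elements
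are the lattice points of a cone. From this we obtain a short proof that
quantum determinantal rings are maximal orders, over any field and for
any non-zero value of $q$.
\end{abstract}

\section*{Introduction}

Fix a field $\K$, a non-zero scalar $q\in\K$ and positive integers $m,n$.
Let $\mat{X}=(X_{ij})$ be an $m\times n$ array of symbols. The algebra of
{\bf quantum matrices}, written ${\cal O}_q(M_{m,n})$ or $\kqx$, has the
$X_{ij}$ as generators, and its defining relations are
\begin{equation}\label{relations}
\begin{array}{rcl}
X_{ij}X_{il} &=& qX_{il}X_{ij},\\
X_{ij}X_{kj} &=& qX_{kj}X_{ij},\\
X_{il}X_{kj} &=& X_{kj}X_{il},\\
X_{ij}X_{kl}-X_{kl}X_{ij} &=& (q-q^{-1})X_{il}X_{kj},
\end{array}
\end{equation}
where $i<k$ and $j<l$. It is an iterated Ore extension of $\K$, with the
generators adjoined row by row, each row from left to right; see
\cite[Chapter I.2]{BG}. In particular, it is noetherian, and the monomials
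in which the generators appear in this order form a basis.

Sets of row indices $I=\{i_1<\dots<i_s\}$ and column indices
$J=\{j_1<\dots<j_s\}$ determine the {\bf quantum minor} of size $s$
\begin{equation}\label{minor}
[I|J]:=\sum_{\sigma\in{\mathfrak S}_s}(-q)^{l(\sigma)}
X_{i_1j_{\sigma(1)}}\cdots X_{i_sj_{\sigma(s)}},
\end{equation}
where $l(\sigma)$ is the number of inversions of $\sigma$. For
$1\le t\le\min\{m,n\}$, let $\itx$ be the ideal generated by the quantum
minors of size $t$. The factor $\rtx:=\kqx/\itx$ is called a
{\bf quantum determinantal ring}.

\bigskip

Goodearl and Lenagan \cite{GL} proved that $\rtx$ is a domain, and Rigal
\cite{R} proved that $R_2(\mat{X})$ is a maximal order. The main theorem
of Lenagan and Rigal in \cite{LR1} is that $\rtx$ is a maximal order for
every $t$, when $\K={\mathbb C}$ and $q$ is transcendental over
${\mathbb Q}$. They describe the localisation of $\rtx$ at a corner entry
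by means of Ore extensions, and return to $\rtx$ by using a theorem that
this entry generates a completely prime ideal. The same authors removed
the restrictions on $\K$ and $q$ in \cite{LR3}, by way of quantum Schubert
varieties, and treated a larger class of factors of $\kqx$ in \cite{LR4}.
These two later proofs also proceed by localisation, and they rest on the
theory of quantum algebras with a straightening law from \cite{LR2}.

Here we give a direct proof for all $\K$ and $q$. The substitution
$\mat{X}\mapsto\mat{Y}\mat{Z}$, with $\mat{Y}$ of size $m\times(t-1)$ and
$\mat{Z}$ of size $(t-1)\times n$, attaches a leading exponent to each
non-zero element of $\rtx$. The exponents that occur are the integer
solutions of a system of homogeneous linear inequalities. The maximal
order property follows from this by cancelling a leading term. We need no
commutation or straightening relations between quantum minors, no
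description of a localisation and no information about prime ideals. The
fact that $\rtx$ is a domain is obtained on the way. Apart from the
properties of $\kqx$ recalled above, we quote only the comultiplication
formula for quantum minors, which is recorded in the Appendix, and the
Robinson--Schensted--Knuth correspondence. In the fourth section, which is
not needed for the main theorem, we recover the theorem of \cite{LR4} by
the same argument.

\bigskip

The closest earlier work is that of Bruns, R\"omer and Wiebe
\cite[Section 3]{BRW} on commutative determinantal rings. For $q=1$, the
leading monomials, the cone and the counting argument used below are all
found there. The quantum embedding is due to Goodearl and Lenagan
\cite{GL}, who also used the Robinson--Schensted--Knuth count for quantum
matrices in \cite{GL2}. Rigal and Zadunaisky have degenerated quantum
Schubert and Richardson varieties to twisted semigroup algebras, by means
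of straightening laws \cite{RZ1}, and have determined which twisted affine
semigroup algebras are maximal orders \cite{RZ2}. Our contribution is to
observe that the calculation in \cite{BRW} survives quantisation, since
the extra term in (\ref{relations}) is of lower order, and that the
maximal order property can be read off from it directly.

\section{Leading exponents in $\K_q[\mat{Y}]\otimes\K_q[\mat{Z}]$}
\label{leading}

Fix an integer $r$ with $1\le r\le\min\{m,n\}$. Let $\mat{Y}=(Y_{ik})$ and
$\mat{Z}=(Z_{kj})$ be the matrices of generators of ${\cal O}_q(M_{m,r})$
and ${\cal O}_q(M_{r,n})$, and set
\[
B:=\K_q[\mat{Y}]\otimes\K_q[\mat{Z}].
\]
We omit tensor signs, so that each $Y_{ik}$ commutes with each $Z_{lj}$.
List the $N=(m+n)r$ generators of $B$ as $w_1,\dots,w_N$, taking first the
entries of $\mat{Y}$ row by row, and then those of $\mat{Z}$ row by row.
The ordered monomials $w^\alpha=w_1^{\alpha_1}\cdots w_N^{\alpha_N}$, for
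$\alpha\in\N^N$, form a basis of $B$.

Order $\N^N$ lexicographically: $\alpha<\beta$ if the first non-zero
coordinate of $\beta-\alpha$ is positive. This is a well-ordering, and it
is compatible with addition. The {\bf leading exponent} $v(f)$ of a
non-zero $f\in B$ is the largest $\alpha$ such that $w^\alpha$ has a
non-zero coefficient in $f$. The {\bf content} of a word in
$w_1,\dots,w_N$ is the element of $\N^N$ that records how often each
letter occurs.

The first lemma is familiar from the theory of Gr\"obner bases in quantum
matrices, see, for example, \cite{C}.

\begin{lemma}\label{words}
(i) A word of content $\alpha$ is non-zero in $B$, and its leading
exponent is $\alpha$.\\
(ii) The algebra $B$ is a domain, and $v(fg)=v(f)+v(g)$ for all non-zero
$f,g\in B$.
\end{lemma}

\proof (i) Let $a<b$. By (\ref{relations}), either $w_bw_a$ is a non-zero
multiple of $w_aw_b$, or
\begin{equation}\label{exchange}
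w_bw_a=w_aw_b-(q-q^{-1})w_cw_d\qquad\mbox{with }a<c<d<b.
\end{equation}
Replacing $w_bw_a$ by $w_cw_d$ in a word lowers its content. Thus, sorting
a word of content $\alpha$ by exchanges of adjacent letters expresses it
as a non-zero multiple of $w^\alpha$ plus a linear combination of words of
smaller content. The result follows by induction on $\alpha$.

(ii) Expand $fg$ as a linear combination of words $w^\alpha w^\beta$, with
$\alpha\le v(f)$ and $\beta\le v(g)$. The word $w^{v(f)}w^{v(g)}$ has a
non-zero coefficient, and all the others have smaller content. Now
apply (i). \qed

By Formula \ref{comultiplication}, there is an algebra homomorphism
\[
\theta:\kqx\longrightarrow B,\qquad
X_{ij}\mapsto\sum_{k=1}^rY_{ik}Z_{kj},
\]
whose effect on quantum minors is given by
\begin{equation}\label{binet}
\theta([I|J])=\sum_{H\subseteq\{1,\dots,r\},\ |H|=|I|}
[I|H]_{\mat{Y}}\,[H|J]_{\mat{Z}}.
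\end{equation}
Here, a subscript indicates the matrix from which a minor is taken.

\begin{lemma}\label{leading-minor}
Let $I=\{i_1<\dots<i_s\}$ and $J=\{j_1<\dots<j_s\}$. If $s>r$, then
$\theta([I|J])=0$. If $s\le r$, then $\theta([I|J])$ is non-zero, and its
leading exponent is the content of
\[
Y_{i_11}Y_{i_22}\cdots Y_{i_ss}\,Z_{1j_1}Z_{2j_2}\cdots Z_{sj_s}.
\]
\end{lemma}

\proof If $s>r$, the sum in (\ref{binet}) is empty. Let $s\le r$. By
(\ref{binet}) and (\ref{minor}), $\theta([I|J])$ is a linear combination,
with powers of $-q$ as coefficients, of the words
\begin{equation}\label{terms}
Y_{i_1k_1}\cdots Y_{i_sk_s}\,Z_{h_1l_1}\cdots Z_{h_sl_s},
\end{equation}
where $k_1,\dots,k_s$ are distinct elements of $\{1,\dots,r\}$, the
sequence $h_1<\dots<h_s$ lists the same elements in increasing order, and
$l_1,\dots,l_s$ is a rearrangement of $j_1,\dots,j_s$. As the generators
are listed row by row, one of these words has larger content than another
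exactly when its sequence $(k_1,\dots,k_s,l_1,\dots,l_s)$ is
lexicographically smaller. The smallest such sequence is
$(1,\dots,s,j_1,\dots,j_s)$, and Lemma \ref{words}(i) finishes the
proof. \qed

\section{The cone of a quantum determinantal ring}

By a {\bf tableau} we mean a Young diagram, possibly empty, filled with
positive integers that increase weakly along rows and strictly down
columns. A {\bf bitableau} is a pair $(P,P')$ of tableaux of the same
shape, where the entries of $P$ are at most $m$ and those of $P'$ are at
most $n$. If $P$ has columns $I_1,\dots,I_c$ and $P'$ has columns
$J_1,\dots,J_c$, read from left to right, then the corresponding
{\bf standard product} is
\[
[P|P']:=[I_1|J_1]\cdots[I_c|J_c]\in\kqx .
\]
It is homogeneous, of degree equal to the number of boxes of $P$.

Denote by $y_{ik}$ and $z_{kj}$ the coordinates on $\Z^N$ that correspond
to $Y_{ik}$ and $Z_{kj}$. For a bitableau $(P,P')$ with at most $r$ rows,
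let $e(P,P')\in\N^N$ be the point at which $y_{ik}$ is the number of
entries $i$ in row $k$ of $P$, and $z_{kj}$ is the number of entries $j$
in row $k$ of $P'$. By Lemmas \ref{words}(ii) and \ref{leading-minor}, the
element $\theta([P|P'])$ is non-zero, and
\begin{equation}\label{leading-product}
v\bigl(\theta([P|P'])\bigr)=e(P,P').
\end{equation}

Let $S_r\subseteq\Z^N$ be the set of integer solutions of
\begin{align}
&y_{ik}\ge0,\quad z_{kj}\ge0 &&\mbox{for all }i,j,k,\label{cone1}\\
&\sum_{i\le p}y_{i,k+1}\le\sum_{i<p}y_{ik}
 &&\mbox{for }1\le k<r,\ 1\le p\le m,\label{cone2}\\
&\sum_{j\le p}z_{k+1,j}\le\sum_{j<p}z_{kj}
 &&\mbox{for }1\le k<r,\ 1\le p\le n,\label{cone3}\\
&\sum_{i}y_{ik}=\sum_{j}z_{kj} &&\mbox{for }1\le k\le r.\label{cone4}
\end{align}
The next lemma is the usual description of tableaux by Gelfand--Tsetlin
inequalities; compare \cite[Remark 3.6]{BRW}.

\begin{lemma}\label{cone}
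The map $e$ is a bijection from the set of bitableaux with at most $r$
rows onto $S_r$.
\end{lemma}

\proof To give non-negative integers $y_{ik}$ is the same as to give $r$
weakly increasing rows, possibly empty, with entries in $\{1,\dots,m\}$.
Let $a_1\le a_2\le\cdots$ be row $k$ and $b_1\le b_2\le\cdots$ be row
$k+1$. Condition (\ref{cone2}) says that
\[
|\{c: b_c\le p\}|\le|\{c: a_c<p\}|\qquad\mbox{for all }p.
\]
This certainly holds if each entry $b_c$ has an entry $a_c<b_c$ above it.
Conversely, if it holds, then taking $p=b_c$ shows that at least $c$
entries of row $k$ are less than $b_c$, so that $a_c$ exists and
$a_c<b_c$. Hence (\ref{cone2}) says precisely that the rows form a
tableau. The same applies to the $z_{kj}$ and (\ref{cone3}). Finally,
(\ref{cone4}) says that the two tableaux have the same shape. \qed

The following proposition is well known. We prove it by counting, as in
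\cite[Remark 3.4(c)]{BRW} and \cite{GL2}. The
Robinson--Schensted--Knuth correspondence \cite{K}, see also
\cite[Theorem 7.11.5]{S}, is a bijection between the $m\times n$ matrices
of non-negative integers with sum $d$ and the bitableaux whose shape has
$d$ boxes.

\begin{proposition}\label{basis}
The standard products form a basis of $\kqx$.
\end{proposition}

\proof Take $r=\min\{m,n\}$, so that every bitableau has at most $r$ rows.
By (\ref{leading-product}) and Lemma \ref{cone}, the elements
$\theta([P|P'])$ have distinct leading exponents, and so the standard
products are linearly independent. By the correspondence just recalled,
there are as many standard products of degree $d$ as there are ordered
monomials of degree $d$ in the $X_{ij}$. Thus they form a basis of the
component of degree $d$, for each $d$. \qed

\begin{theorem}\label{embedding}
Let $2\le t\le\min\{m,n\}$ and take $r=t-1$. Then $\theta$ induces an
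embedding of $\rtx$ in $B$. The set of leading exponents of the non-zero
elements of the image is $S_r$.
\end{theorem}

\proof By Lemma \ref{leading-minor}, $\theta$ vanishes on $\itx$, and so
induces a homomorphism $\rtx\longrightarrow B$. Every quantum minor of
size greater than $r$ lies in $\itx$, by Formula \ref{laplace}. Hence, by
Proposition \ref{basis}, any non-zero $f\in\rtx$ is the image of a
non-trivial linear combination of standard products $[P|P']$ with at most
$r$ rows. The corresponding elements $\theta([P|P'])$ have distinct
leading exponents $e(P,P')$. Therefore the image of $f$ in $B$ is
non-zero, and its leading exponent is the largest $e(P,P')$ that occurs,
which is a point of $S_r$. Every point of $S_r$ is obtained, by
(\ref{leading-product}) and Lemma \ref{cone}. \qed

\section{$\rtx$ is a maximal order}

Consider a noetherian domain $R$ and its division ring of fractions $Q$.
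One calls $R$ a {\bf maximal order} when $R$ itself is the only ring $T$
between $R$ and $Q$ that satisfies $aTb\subseteq R$ for some non-zero
$a,b\in R$; see \cite[Section 5.1]{McCR}.

The criterion that we use is an elementary version of two known
principles: twisted algebras of normal affine semigroups are maximal
orders \cite{RZ2}, and the maximal order property lifts from an associated
graded ring \cite[Section 5.1]{McCR}. Its proof uses neither of them.

\begin{lemma}\label{criterion}
Let $C$ be a $\K$-algebra with a basis indexed by $\N^N$, and define
leading exponents in $C$ as in Section \ref{leading}. Suppose that $C$ is
a domain and that $v(fg)=v(f)+v(g)$ for all non-zero $f,g\in C$. Let $R$
be a noetherian subalgebra of $C$ such that $S:=v(R\setminus\{0\})$ is the
set of all solutions in $\Z^N$ of a system of inequalities
$\ell(\alpha)\ge0$, each $\ell$ being a linear form. Then $R$ is a maximal
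order.
\end{lemma}

\proof We first extend $v$ to the non-zero elements $x$ of the division
ring of fractions $Q$ of $R$. Choose non-zero $g,h\in R$ with
$xg,hx\in R$. The equality $h(xg)=(hx)g$ gives
\[
v(xg)-v(g)=v(hx)-v(h).
\]
So the left side does not depend on $g$, and we take it as the definition
of $v(x)\in\Z^N$. Given non-zero $x,x'\in Q$, choose a non-zero $g\in R$
with both $x'g$ and $xx'g$ in $R$. Then
\[
v(xx')=\bigl(v(xx'g)-v(x'g)\bigr)+\bigl(v(x'g)-v(g)\bigr)=v(x)+v(x').
\]

Now let $T$ be a ring with $R\subseteq T\subseteq Q$ and $aTb\subseteq R$,
where $a,b\in R$ are non-zero, and suppose that $T\ne R$. As $\N^N$ is
well-ordered, we may choose $x\in T\setminus R$ with $v(axb)$ as small as
possible. For every $k\ge1$, the element $ax^kb$ is a non-zero element of
$R$, and so
\[
v(ab)+k\,v(x)\in S.
\]
Thus each of the forms $\ell$ that define $S$ satisfies
$\ell(v(ab))+k\,\ell(v(x))\ge0$ for all $k\ge1$, which forces
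$\ell(v(x))\ge0$. Hence $v(x)\in S$; that is, $v(x)=v(f)$ for some
non-zero $f\in R$.

The elements $axb$ and $afb$ of $R$ now have the same leading exponent.
Choose $\lambda\in\K$ so that the leading terms cancel in
$axb-\lambda afb$. Then $x-\lambda f$ belongs to $T\setminus R$, and
$v(a(x-\lambda f)b)<v(axb)$. This contradicts the choice of $x$. \qed

\begin{theorem}\label{main}
Let $\K$ be any field, let $q$ be any non-zero element of $\K$, and let
$1\le t\le\min\{m,n\}$. Then $\rtx$ is a noetherian domain, and it is a
maximal order in its division ring of fractions.
\end{theorem}

\proof Since $R_1(\mat{X})=\K$, we may assume that $t\ge2$. The ring
$\rtx$ is noetherian, being a factor of $\kqx$. Theorem \ref{embedding}
identifies it with a subalgebra of the domain $B$ whose set of leading
exponents is $S_{t-1}$. This set is defined by the homogeneous linear
conditions (\ref{cone1})--(\ref{cone4}), in which each equation may be
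read as two inequalities. In view of Lemma \ref{words}(ii), we may apply
Lemma \ref{criterion} with $C=B$. \qed

\section{The generalised rings $\rgx$ are maximal orders}

Let $\gamma$ be a quantum minor of size $r$, with row indices
$a_1<\dots<a_r$ and column indices $b_1<\dots<b_r$. For
$I=\{i_1<\dots<i_s\}$ and $J=\{j_1<\dots<j_s\}$, write $[I|J]\ge\gamma$ if
$s\le r$ and we have $i_k\ge a_k$ and $j_k\ge b_k$ for all $k\le s$. The
{\bf generalised quantum determinantal ring} $\rgx$ is the factor of
$\kqx$ by the ideal generated by the minors $[I|J]\not\ge\gamma$. The
following result is the main theorem of \cite{LR4}. To prove it, we pass
to a face of the cone $S_r$; compare \cite[Corollary 3.7]{BRW} for the
commutative case.

\begin{theorem}
For any field $\K$ and any non-zero $q\in\K$, the ring $\rgx$ is a
noetherian domain and a maximal order.
\end{theorem}

\proof Call the generators $Y_{ik}$ with $i<a_k$ and $Z_{kj}$ with
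$j<b_k$ {\bf excluded}, and let ${\cal J}$ be the ideal of $B$ that they
generate. Let $i<i'$, $j<j'$ and $k<k'$. If $Y_{ik}$ or $Y_{i'k'}$ is
excluded, then so is $Y_{ik'}$. If $Z_{kj}$ or $Z_{k'j'}$ is excluded,
then so is $Z_{k'j}$. Thus, if $w_a$ or $w_b$ is excluded in
(\ref{exchange}), then so is $w_c$ or $w_d$. It follows that sorting a
word that contains an excluded letter produces only words that contain an
excluded letter, and so ${\cal J}$ is spanned by the ordered monomials of
this kind. The other ordered monomials therefore give a basis of
$C:=B/{\cal J}$. Lemma \ref{words}(i) remains true in $C$ for words
without excluded letters, and hence Lemma \ref{words}(ii) holds for $C$.

Suppose that $[I|J]\not\ge\gamma$. We claim that
$\theta([I|J])\in{\cal J}$. This is clear if $s>r$. Otherwise, $i_p<a_p$
or $j_p<b_p$ for some $p$. In the first case, consider any of the words
(\ref{terms}). Its letters from rows $i_1,\dots,i_p$ of $\mat{Y}$ lie in
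$p$ distinct columns, so one of them is a $Y_{ik}$ with $k\ge p$. This
letter is excluded, since $i\le i_p<a_p\le a_k$. In the second case, the
same reasoning applies to the letters from columns $j_1,\dots,j_p$ of
$\mat{Z}$. This proves the claim, and so $\theta$ induces a homomorphism
$\rgx\longrightarrow C$.

By Proposition \ref{basis}, $\rgx$ is spanned by the standard products all
of whose factors are $\ge\gamma$. These are exactly the $[P|P']$ with at
most $r$ rows for which $e(P,P')$ vanishes in every excluded coordinate.
Their images in $C$ therefore still have the distinct leading exponents
$e(P,P')$. As in Theorem \ref{embedding}, the noetherian ring $\rgx$
embeds in $C$, and its leading exponents are the integer solutions of
(\ref{cone1})--(\ref{cone4}) with the excluded coordinates set equal to
zero. Now apply Lemma \ref{criterion}. \qed

\section{Appendix: two standard formulae}

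These are the only identities for quantum minors that are used above.

\begin{formula}\label{laplace}\rm
Let $I=\{i_1<\dots<i_s\}$ and $J=\{j_1<\dots<j_s\}$, with $s\ge2$.
Grouping the terms of (\ref{minor}) according to the value of $\sigma(1)$
gives
\[
[I|J]=\sum_{h=1}^s(-q)^{h-1}X_{i_1j_h}\,
[I\setminus\{i_1\}\,|\,J\setminus\{j_h\}].
\]
By induction on $s$, the ideal $\itx$ contains all quantum minors of size
$s\ge t$.
\end{formula}

\begin{formula}\label{comultiplication}\rm
The comultiplication of the bialgebra ${\cal O}_q(M_{p,p})$ is an algebra
homomorphism $\Delta$ that satisfies
\[
\Delta(X_{ij})=\sum_{k=1}^pX_{ik}\otimes X_{kj},\qquad
\Delta([I|J])=\sum_{H\subseteq\{1,\dots,p\},\ |H|=|I|}[I|H]\otimes[H|J];
\]
see \cite[Section 1]{NYM}. The rectangular form (\ref{binet}) is obtained
as follows. For $c,d\le p$, the relations (\ref{relations}) show that
there is a homomorphism
$\pi_{c,d}:{\cal O}_q(M_{p,p})\longrightarrow{\cal O}_q(M_{c,d})$ which
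keeps the generators in the upper left $c\times d$ corner and sends the
others to zero. By (\ref{minor}), it does the same to quantum minors. Take
$p=\max\{m,n\}$. Then $\theta$ is the natural map
$\kqx\longrightarrow{\cal O}_q(M_{p,p})$ followed by
$(\pi_{m,r}\otimes\pi_{r,n})\circ\Delta$.
\end{formula}

\begin{thebibliography}{99}

\bibitem{BG} K. A. Brown and K. R. Goodearl,
{\it Lectures on algebraic quantum groups}, Birkh\"auser, Basel, 2002.

\bibitem{BRW} W. Bruns, T. R\"omer and A. Wiebe,
Initial algebras of determinantal rings, Cohen--Macaulay and Ulrich
ideals, {\it Michigan Math. J.} {\bf 53} (2005), 71--81.
Numbering as in arXiv:math/0308066.

\bibitem{C} K. Casteels, Quantum matrices by paths,
{\it Algebra Number Theory} {\bf 8} (2014), 1857--1912.

\bibitem{GL} K. R. Goodearl and T. H. Lenagan,
Quantum determinantal ideals,
{\it Duke Math. J.} {\bf 103} (2000), 165--190.

\bibitem{GL2} K. R. Goodearl and T. H. Lenagan,
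Winding-invariant prime ideals in quantum $3\times3$ matrices,
{\it J. Algebra} {\bf 260} (2003), 657--687.

\bibitem{K} D. E. Knuth,
Permutations, matrices, and generalized Young tableaux,
{\it Pacific J. Math.} {\bf 34} (1970), 709--727.

\bibitem{LR1} T. H. Lenagan and L. Rigal,
The maximal order property for quantum determinantal rings,
{\it Proc. Edinburgh Math. Soc.} {\bf 46} (2003), 513--529;
arXiv:math/0208163.

\bibitem{LR2} T. H. Lenagan and L. Rigal,
Quantum graded algebras with a straightening law and the
AS-Cohen--Macaulay property for quantum determinantal rings and quantum
grassmannians, {\it J. Algebra} {\bf 301} (2006), 670--702.

\bibitem{LR3} T. H. Lenagan and L. Rigal,
Quantum analogues of Schubert varieties in the grassmannian,
{\it Glasgow Math. J.} {\bf 50} (2008), 55--70.

\bibitem{LR4} T. H. Lenagan and L. Rigal,
Generalised quantum determinantal rings are maximal orders,
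arXiv:2002.10293.

\bibitem{McCR} J. C. McConnell and J. C. Robson,
{\it Noncommutative Noetherian rings}, Wiley, Chichester, 1987.

\bibitem{NYM} M. Noumi, H. Yamada and K. Mimachi,
Finite dimensional representations of the quantum group
$GL_q(n;{\mathbb C})$ and the zonal spherical functions on
$U_q(n-1)\backslash U_q(n)$,
{\it Japan. J. Math.} {\bf 19} (1993), 31--80.

\bibitem{R} L. Rigal,
Normalit\'e de certains anneaux d\'eterminantiels quantiques,
{\it Proc. Edinburgh Math. Soc.} {\bf 42} (1999), 621--640.

\bibitem{RZ1} L. Rigal and P. Zadunaisky,
Quantum analogues of Richardson varieties in the grassmannian and their
toric degeneration, {\it J. Algebra} {\bf 372} (2012), 293--317.

\bibitem{RZ2} L. Rigal and P. Zadunaisky, Twisted semigroup algebras,
{\it Algebr. Represent. Theory} {\bf 18} (2015), 1155--1186.

\bibitem{S} R. P. Stanley, {\it Enumerative combinatorics, Volume 2},
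Cambridge University Press, Cambridge, 1999.

\end{thebibliography}

\end{document}
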